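# A short proof of the Cramér-type moderate deviation theorem for nonnormal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the moderate deviation theorem of Shao, Zhang and Zhang for random variables satisfying a Stein identity. The error term and the range are the same, and two of their hypotheses are not needed. Instead of estimating a generating function, we show that the relative error satisfies a linear integral inequality and apply Gronwall's lemma.

## 1. The theorem

Let $g:\mathbb R\to\mathbb R$ be nondecreasing and locally Lipschitz, with $wg(w)>0$ for $w\ne0$. Assume that, almost everywhere,
$$
g'(w)\le c_3\,\frac{1+|g(w)|}{1+|w|}. \tag{1}
$$
Put $G(w)=\int_0^w g$, and let $Y$ have density $p=c_1e^{-G}$.

Let $W$ be a random variable with $\mathrm E|g(W)|<\infty$. Suppose there are a number $\delta>0$, a random function $K(t)\ge0$ and a random variable $R$ such that
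$$
\mathrm E\big[f(W)\,(g(W)-R)\big]=\mathrm E\int_{-\delta}^{\delta}f'(W+t)K(t)\,dt \tag{2}
$$
for all bounded Lipschitz $f$. Write $k=\mathrm E\big(\int_{-\delta}^{\delta}K(t)\,dt\mid W\big)$.

**Theorem.** *Suppose that, for some $\tau_1,\tau_2>0$, $\delta_1,\delta_2\ge0$, $d_0\ge1$ and $0\le\alpha<1$,*
$$
|k-1|\le\delta_1\big(1+|g(W)|^{\tau_1}\big),\qquad |R|\le\delta_2\big(1+|g(W)|^{\tau_2}\big), \tag{3}
$$
$$
k\le d_0,\qquad |R|\le\alpha\big(1+|g(W)|\big). \tag{4}
$$
*Put*
$$
\varepsilon=\delta+\delta_1+\delta_2,\qquad 
\Lambda(z)=\delta zg(z)^2+\delta_1zg(z)^{\tau_1+1}+\delta_2zg(z)^{\tau_2}.
$$
*Then for every $z\ge0$ with $\Lambda(z)\le1$,*
$$
\left|\frac{\mathrm P(W>z)}{\mathrm P(Y>z)}-1\right|\le C\big(\varepsilon+\Lambda(z)\big),
$$
*where $C$ depends only on $c_1,c_3,d_0,\tau_1,\tau_2$ and $\alpha$.*

### Previous work

Chen, Fang and Shao [3] proved a theorem of this kind for normal $Y$. The nonnormal theorem is the main result, Theorem 2.1, of Shao, Zhang and Zhang [8]. They assume in addition that
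$$
\delta|g(W)|\le d_1
\qquad\text{and}\qquad
|g(x+y)|\le c_2\big(|g(x)|+|g(y)|+1\big).
$$
Their constant also depends on $d_1$, $c_2$ and $\max(g(1),|g(-1)|)$. The first extra assumption makes $g(W)$ bounded, so their Stein identity applies to every bounded Lipschitz $f$. The theorem above therefore contains their Theorem 2.1, and with it their Corollaries 2.1 and 2.2 on exchangeable pairs and Stein couplings. We do not treat the variants with modified hypotheses in their Remarks 2.1 and 2.2.

The proof in [8] is the only one I know. The later moderate deviation theorems in [5, 6, 7, 9] concern normal limits. The proof in [8] uses eight lemmas, two propositions and a separate Berry–Esseen bound. Its core is an analogue of the moment generating function, built from $e^{G(W)-G(W-s)}$. Weighted moments of this quantity are bounded by absorption arguments, and these bounds feed a differential inequality in $s$.

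### What is new

The proof below removes that core, as well as the separate Berry–Esseen bound and the two extra hypotheses. It has three steps.

1. A ramp function in (2) shows that the tails of $W$ halve over a fixed distance. This is the only a priori estimate on $W$ that we need.
2. Stein's equation, solved at a suitably shifted threshold, gives an exact formula for the error. One weight bounds all its terms, and the upper and lower bounds come together.
3. The weight is constant beyond the level under study. By Step 1, the relative error at that level is then controlled by its integral over lower levels.

Several ingredients have precedents. Stein's equation for $p$ and its solution are as in Chatterjee and Shao [2]. The splitting of the error into three terms follows [3, 8]. Step 1 is a drift argument of the kind used for Markov chains in [1]. Bounding the error by the tail ratio itself is an idea used for Poisson approximation by Chen, Fang and Shao [4]. No result from these papers is used in the proof.

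## 2. Proof

A *constant* is a positive number depending only on $c_1,c_3,d_0,\tau_1,\tau_2,\alpha$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$. Let $F$ be the distribution function of $Y$, and put
$$
S=1-F,\qquad a=1+|g|,\qquad 
\eta=\delta a^2+\delta_1a^{\tau_1+1}+\delta_2a^{\tau_2},\qquad
D(x)=\left|\frac{\mathrm P(W>x)}{S(x)}-1\right|.
$$
Note that $a(0)=1$ and $\eta(0)=\varepsilon$, and that $a$ and $\eta$ are nondecreasing on $[0,\infty)$.

### Three facts about $g$

*Growth.* By (1), $|(\log a)'(w)|\le c_3/(1+|w|)$. Integrating gives, for all real $w,t$ and a constant $N$,
$$
a(w+t)\le(1+|t|)^{N}a(w),\qquad \eta(w+t)\le(1+|t|)^N\eta(w). \tag{5}
$$

*Mills ratios.* Since $g$ is nondecreasing, the functions
$$
\frac{S(w)}{p(w)}=\int_0^\infty e^{G(w)-G(w+t)}\,dt
\qquad\text{and}\qquad
\frac{F(w)}{p(w)}=\int_0^\infty e^{G(w)-G(w-t)}\,dt
$$
are nonincreasing and nondecreasing, respectively. Convexity gives $G(w\pm t)-G(w)\ge\pm tg(w)$. Also, (5) gives $G(w+t)-G(w)\lesssim1$ for $0\le t\le1/a(w)$. Hence, on all of $\mathbb R$,
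$$
g\le p/S\lesssim a,\qquad -g\le p/F. \tag{6}
$$

*A lower bound.* Let $x_0=e/c_1$. Then $1\ge\int_0^{x_0}p\ge e^{1-x_0g(x_0)}$, and similarly on $[-x_0,0]$. Thus
$$
|g(w)|\ge1/x_0\qquad\text{for }|w|\ge x_0. \tag{7}
$$
For $z\ge x_0$ we therefore have $1+z\lesssim z$ and $a(z)\lesssim g(z)$. For $0\le z\le x_0$ we have $\eta(z)\lesssim\varepsilon$ by (5). In both cases,
$$
(1+z)\eta(z)\lesssim\varepsilon+\Lambda(z). \tag{8}
$$

### Reduction to small $\varepsilon$

Fix $z\ge0$ with $\Lambda(z)\le1$, and put $\beta=\min\{1,1/(2x_0)\}$. We claim that there is a constant $\varepsilon_0\le1$ such that $\varepsilon\le\varepsilon_0$ implies
$$
\delta a(z)\le1,\qquad\text{and}\qquad |g(W)|-|R|\ge\beta\ \text{ on }\{|W|\ge x_0\}. \tag{9}
$$
The first inequality follows from (8), because $(\delta a(z))^2\le\varepsilon\eta(z)\lesssim\varepsilon(\varepsilon+1)$. For the second, if $a(W)\ge2/(1-\alpha)$, then (4) gives
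$$|g(W)|-|R|\ge(1-\alpha)a(W)-1\ge1.$$
Otherwise (3) gives $|R|\lesssim\varepsilon$, and we use (7).

If $\varepsilon>\varepsilon_0$, the theorem is immediate. Indeed, (8) gives $(1+z)\varepsilon\lesssim\varepsilon+1$, so $z\lesssim1$. By (5) and (6),
$$D(z)\le1/S(z)\lesssim a(z)e^{G(z)}\lesssim1\lesssim\varepsilon.$$
From now on we assume $\varepsilon\le\varepsilon_0$. In particular, $\delta\le1$ and (9) holds.

### Step 1. The tails of $W$ halve over a fixed distance

Let $x\ge x_0$ and $L=2d_0/\beta$. Apply (2) to the ramp
$$f(w)=\min\{(w-x-1)_+,L\}.$$
For $|t|\le\delta$ we have $0\le f'(W+t)\le\mathbf 1\{W>x\}$ wherever the derivative exists. So (9) and (4) give
$$
\beta L\,\mathrm P(W>x+L+1)\le\mathrm E\big[f(W)(g(W)-R)\big]\le d_0\,\mathrm P(W>x).
$$
With $\ell=L+1$, iteration yields $\mathrm P(W>x+j\ell)\le2^{-j}\,\mathrm P(W>x)$ for all integers $j\ge0$. Split $(x,\infty)$ into intervals of length $\ell$ and use (5). For every $x\ge x_0$, this gives
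$$
\mathrm E[\eta(W);W>x]\le\eta(x)\,\mathrm P(W>x)\sum_{j\ge0}\frac{(1+(j+1)\ell)^N}{2^{j}}
\lesssim\eta(x)\,\mathrm P(W>x). \tag{10}
$$
The test function $-f(-w)$ gives in the same way $\mathrm E[\eta(W);W<-x_0]\lesssim\eta(-x_0)$. Since $\eta\lesssim\varepsilon$ on $[-x_0,x_0]$, it follows that
$$
\mathrm E\,\eta(W)\lesssim\varepsilon. \tag{11}
$$

### Step 2. Stein's equation

Fix $x\in[0,z]$, so that $\delta a(x)\le1$. Define the weight
$$h_x(w)=e^{G(w_+\wedge x)}\ge1.$$
We prove that
$$
D(x)\lesssim\delta a(x)+\mathrm E\big[\eta(W)h_x(W)\big]. \tag{12}
$$

*The threshold.* The function
$$
y\longmapsto\mathrm E\int_{-\delta}^{\delta}\mathbf 1\{W+t>y\}K(t)\,dt
$$
is continuous by dominated convergence. Since $K\ge0$, it is at least $\mathrm E[k;W>x]$ at $y=x-\delta$, and at most $\mathrm E[k;W>x]$ at $y=x+\delta$. Choose $y\in[x-\delta,x+\delta]$ at which it equals $\mathrm E[k;W>x]$.

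By (5) and (6), $|\log S(y)-\log S(x)|\lesssim\delta a(x)\le1$. Hence
$$
|S(y)/S(x)-1|\lesssim\delta a(x),\qquad S(y)\lesssim S(x). \tag{13}
$$

*The error formula.* Let
$$
f(w)=\frac{F(w\wedge y)\,S(w\vee y)}{p(w)}.
$$
Since $p'=-gp$, this continuous function solves Stein's equation
$$f'=gf+S(y)-\mathbf 1_{(y,\infty)}$$
away from $y$. By the monotonicity of the Mills ratios, $0\le f\le f(y)$. By (6), $gf$ is bounded. So $f$ is bounded and Lipschitz, and (2) applies.

Put $u=gf+S(y)-\mathbf 1_{(x,\infty)}$. By the choice of $y$, the right side of (2) equals $T+\mathrm E[k\,u(W)]$, where
$$
T=\mathrm E\int_{-\delta}^{\delta}\big[(gf)(W+t)-(gf)(W)\big]K(t)\,dt .
$$
The left side of (2) equals $\mathrm E\,u(W)+\mathrm P(W>x)-S(y)-\mathrm E[Rf(W)]$. Therefore
$$
\mathrm P(W>x)-S(y)=T+\mathrm E\big[(k-1)u(W)\big]+\mathrm E\big[Rf(W)\big]. \tag{14}
$$

*Bounding the three terms.* Put $H=S(x)h_x$. We have $|(\log H)'|\le g(x)\le1/\delta$. Together with (5), this shows that
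$$
a\text{ and }H\text{ change by at most a constant factor over any distance}\le\delta. \tag{15}
$$

Given $w$, let $v=w_+\wedge x$. Then $w\wedge y\le v+\delta$, and $G(v+\delta)-G(v)\le\delta a(x+\delta)\lesssim1$. Using the monotonicity of $F/p$ and (13), we get
$$
f(w)\le f(w\wedge y)=S(y)\,\frac{F(w\wedge y)}{p(w\wedge y)}\le\frac{S(y)}{p(v+\delta)}\lesssim H(w).
$$

Next, the bound $p(x)/S(x)\lesssim a(x)$ in (6) says that $1\lesssim a(x)H(x)$. By monotonicity and (15), $1\lesssim aH$ on all of $[x-\delta,\infty)$. This bounds the indicators in $u$ and $f'$. Also $S(y)\lesssim S(x)\le H$ and $|g'|\le c_3a$. Thus
$$
f\lesssim H,\qquad |u|+|f'|\lesssim aH,\qquad |(gf)'|\le|g'|f+|g||f'|\lesssim a^2H .
$$
By (15) and $k\le d_0$, the last bound gives $|T|\lesssim\delta\,\mathrm E[a(W)^2H(W)]$. Now (14) and (3) yield
$$
\begin{aligned}
|\mathrm P(W>x)-S(y)|
&\lesssim\mathrm E\Big[\big(\delta a(W)^2+|k-1|\,a(W)+|R|\big)H(W)\Big]\\
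&\lesssim S(x)\,\mathrm E\big[\eta(W)h_x(W)\big].
\end{aligned}
$$
Dividing by $S(x)$ and using (13) proves (12).

### Step 3. Gronwall's lemma

By (6), $(e^G)'=c_1g/p\le c_1/S$. Hence
$$
h_x(w)\le e^{G(x_0)}+c_1\int_0^x\frac{\mathbf 1\{x_0\le s<w\}}{S(s)}\,ds .
$$
Set $w=W$, multiply by $\eta(W)$ and take expectations. By (10) and (11),
$$
\mathrm E\big[\eta(W)h_x(W)\big]
\lesssim\varepsilon+\int_0^x\eta(s)\,\frac{\mathrm P(W>s)}{S(s)}\,ds
\le\varepsilon+\eta(z)\int_0^x\big(1+D(s)\big)\,ds .
$$
Both $\varepsilon$ and $\delta a(x)$ are at most $\eta(z)$. So (12) gives, for a constant $C$,
$$
D(x)\le C(1+z)\eta(z)+C\eta(z)\int_0^xD(s)\,ds\qquad(0\le x\le z).
$$
The function $D$ is measurable and bounded by $1/S(z)$ on $[0,z]$. Gronwall's lemma gives
$$
D(z)\le C(1+z)\eta(z)\,e^{Cz\eta(z)} .
$$
By (8), $(1+z)\eta(z)\lesssim\varepsilon+\Lambda(z)\le2$. Hence $D(z)\lesssim\varepsilon+\Lambda(z)$, which is the theorem. $\qquad\blacksquare$
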